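\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\oB}{\overline B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{DC retractions and the stratification of WDC sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
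We prove that every compact locally WDC set in $\R^d$, and in particular every compact set with positive reach, is a finite disjoint union of DC manifolds. This confirms a conjecture of Pokorn\'y, Rataj and Zaj\'\i\v cek, who proved it in the plane. The pieces can be taken relatively open in DC graphs of arbitrarily small slope, and they can be ordered so that their partial unions are compact. The proof rests on a second result: a neighbourhood of a compact WDC set can be deformed onto the set by a DC homotopy which sends outside points to the boundary. It also follows that compact connected WDC sets are quasiconvex, and that points in one component of a WDC set, or of its boundary, are joined there by a curve of finite turn.
\end{abstract}

\maketitle

\section{Introduction}
WDC sets were introduced by Pokorn\'y and Rataj \cite{PR}. They include Federer's sets with positive reach \cite{Fe} and the boundaries of convex bodies, and they carry curvature measures which satisfy the kinematic formulas \cite{FPR}. A set is WDC if it is the zero set of a nonnegative DC function (a difference of two convex functions) whose Clarke subgradients stay away from the origin just outside the set. Such a function is called a DC aura. The definition is analytic and does not show how the set is put together.

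The basic structure theorem is due to Pokorn\'y, Rataj and Zaj\'\i\v cek \cite[Theorem~6.20]{PRZ}. Let $M$ be a compact WDC set and let $A$ be a relatively open subset of $M$ of topological dimension $k\ge1$. Then $A$ is a $k$-dimensional DC manifold near some of its points, and the remaining points of $A$ can be covered by finitely many DC surfaces of dimension $k-1$. These surfaces need not lie in $M$, and they may meet $M$ in very irregular sets, so the theorem cannot be iterated. The three authors conjectured that $M$ is nevertheless a finite disjoint union of DC manifolds \cite[Question~8.5]{PRZ}. They proved this for $d=2$ and pointed out that for $d\ge3$ it is open even for sets with positive reach, for which it had been asked in \cite{RZ17}.

Later work has concentrated on special cases. For planar WDC sets the distance function is a DC aura \cite{PZ}. A set with positive reach is $C^{1,1}$-equivalent to a convex body near each point where its tangent cone has the dimension of the set \cite{Ly24}, and two-dimensional sets with positive reach have a complete local description \cite{RZ25}. The results of the present paper hold for all WDC sets in all dimensions.

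\paragraph{\em Stratification}
We prove the conjecture, also for compact locally WDC sets (Theorem~\ref{main}). Each piece $T_i$ of the partition $M=T_1\cup\dots\cup T_m$ is relatively open in a single DC graph, whose slope can be made as small as we wish. The dimensions of the pieces do not decrease with $i$, and all the sets $T_1\cup\dots\cup T_i$ are compact. The partition can be made compatible with the theorem quoted above (Corollary~\ref{compat}). It cannot in general be made of $C^1$ manifolds, nor can the frontier of each piece be required to lie in pieces of smaller dimension (Remark~\ref{sharp}).

\paragraph{\em DC retractions}
A continuous deformation of a neighbourhood onto a compact WDC set was constructed in \cite[Lemma~3.1]{PRZ}, and \cite[Question~8.1]{PRZ} asks whether it can be chosen Lipschitz. We show that it can even be chosen DC (Theorem~\ref{defo}). This is the key to the stratification, because a DC retraction pushes the covering surfaces into $M$.

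\paragraph{\em Curves in WDC sets}
The question whether two points of a connected WDC set are joined in it by a rectifiable curve was raised in \cite[Section~5]{FPR}. Questions~8.3 and~8.4 of \cite{PRZ} ask for curves of finite turn, in the set and in its boundary. Corollary~\ref{curves} answers all of these positively. For the set itself, the answer was known in the plane \cite{PRZ} and for sets with positive reach \cite{Ly05}.

\smallskip
The retraction is a finite composition of DC mappings of two kinds. A mapping of the first kind multiplies the aura by at most a fixed factor $\theta<1$ (Section~\ref{S:descent}). Its construction is a selection problem on a compact space of pairs of convex functions. We solve it by taking a minimal counterexample and composing local deformations; such compositions are familiar from nonsmooth critical point theory \cite{CDM}. Iterating this mapping gives a continuous retraction, but the limit is not known to be DC. Mappings of the second kind make the iteration stop after a bounded number of steps (Section~\ref{S:jump}). They cross, in one step, a whole range of scales on which the convex parts of the aura are almost conical. Their formula comes from Zaj\'\i\v cek's way of covering the singular points of a convex function by DC surfaces \cite{Za} (see also \cite[Section~4]{RZ17}). The pigeonhole argument which finds such a range of scales is borrowed from quantitative stratification \cite{CN}.

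\section{Preliminaries}
\subsection{Basic definitions}
We write $B(x,r)$ and $\oB(x,r)$ for open and closed balls, $[x,y]$ for a segment, $\pi_V$ for the orthogonal projection onto a subspace $V$, and $\dim$ for topological dimension. The support function of a compact set $K$ is $h_K(u)=\max_{q\in K}q\cdot u$. The nonempty compact convex subsets of $\oB(0,1)\subset\R^d$ form a compact space $\cK$ under the Hausdorff metric $d_H(K,K')=\max_{|u|=1}|h_K(u)-h_{K'}(u)|$.

The Clarke subdifferential of a locally Lipschitz function $f$ is denoted by $\partial f$. It is upper semicontinuous, has compact convex values, and is the usual subdifferential when $f$ is convex \cite{Cl}. Numbered statements of \cite{PRZ} are quoted from its 2017 arXiv version.

\subsection{DC mappings, surfaces and manifolds}
A mapping between Euclidean spaces is \emph{DC} if each of its components is a difference of two convex functions. All our DC mappings are defined on a whole space. The following standard facts (see \cite{Ha}, \cite{VZ} and \cite[Lemma~2.2]{PRZ}) are used without further mention.

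\begin{lemma}
\begin{enumerate}
\item[(i)] $C^2$ mappings are DC. Linear combinations, products, finite maxima and minima, and compositions of DC mappings are DC.
\item[(ii)] DC mappings are Lipschitz on bounded sets. A convex function on $\R^n$ agrees on any given ball with a Lipschitz convex function on $\R^n$.
\item[(iii)] The inverse of a bilipschitz DC bijection between Euclidean spaces is DC.
\end{enumerate}
\end{lemma}

We also need to divide by functions which may vanish.

\begin{lemma}\label{persp}
Let $\varphi:\R^n\to\R^k$, $\beta:\R^n\to[0,\infty)$ and $\psi:\R^k\to\R^l$ be DC, and let $|\varphi|\le C\beta$ for a constant $C$. Then $\beta\,\psi(\varphi/\beta)$, defined as $0$ where $\beta=0$, is DC.
\end{lemma}
\begin{proof}
We may assume that $\psi$ is a convex function. The pairs $(p,\psi(y)-p\cdot y)$ with $|y|\le C$ and $p\in\partial\psi(y)$ form a bounded set $\Sigma$. So $\Theta(u,t)=\sup_{(p,c)\in\Sigma}(p\cdot u+ct)$ is a finite convex function, and $\beta\,\psi(\varphi/\beta)=\Theta(\varphi,\beta)$.
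\end{proof}

\begin{definition}
Let $0\le k\le d$. A \emph{DC surface} of dimension $k$ in $\R^d$ is a set $\{w+\psi(w):w\in W\}$, where $W$ is a $k$-dimensional subspace and $\psi:W\to W^\perp$ is Lipschitz and DC. It has \emph{slope at most $\omega$} if $\psi$ can be taken $\omega$-Lipschitz. For $k=0$ this is a point, for $k=d$ it is $\R^d$, and for $k=d-1$ we call it a \emph{DC hypersurface}. A \emph{DC manifold} of dimension $k$ is a nonempty set which agrees near each of its points with a DC surface of dimension $k$.
\end{definition}

\subsection{WDC sets}
\begin{definition}
A DC function $f:\R^d\to[0,\infty)$ is a \emph{DC aura} for $M=\{f=0\}$ if there are no sequences $x_i\to x\in M$ and $v_i\to0$ with $x_i\notin M$ and $v_i\in\partial f(x_i)$. A set is \emph{WDC} if it has a DC aura. It is \emph{locally WDC} if it agrees near each of its points with a WDC set.
\end{definition}

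A locally WDC set agrees near each of its points with a compact WDC set \cite[Proposition~2.16]{PRZ}. A compact WDC set has a DC aura $f$ which is \emph{proper}, that is, has compact sublevel sets \cite[Remark~2.12]{PRZ}. For a proper aura, compactness gives $\ep>0$ such that
\begin{equation}\label{reg}
|v|\ge\ep\quad\text{whenever } v\in\partial f(x)\text{ and }0<f(x)<\ep .
\end{equation}
We call a proper DC aura \emph{normalized} if $f=g_1-g_2$ with $g_1,g_2$ convex and $\frac12$-Lipschitz. In that case we put $\sigma=g_1+g_2$. Then
\begin{equation}\label{control}
f\text{ and }\sigma\text{ are $1$-Lipschitz, and }\sigma,\ \sigma+f,\ \sigma-f\text{ are convex.}
\end{equation}

\begin{remark}\label{norm}
Every proper DC aura $f=g_1-g_2$ agrees near $M$ with a positive multiple of a normalized aura for $M$. Indeed, take a closed ball $B$ which contains $\{f\le1\}$ in its interior, and Lipschitz convex functions $\tilde g_i$ equal to $g_i$ on $B$. The function $\max\{\tilde g_1,\tilde g_2+\dist(\cdot,B)\}-\tilde g_2$ is proper, equals $f$ on $B$, and has a positive lower bound outside $B$. A small multiple of it is normalized.
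\end{remark}

\section{A descent lemma for DC functions}\label{S:descent}
Condition \eqref{reg} gives a direction of descent at each point, but it does not say on what scale this direction works. We therefore study all rescalings of an aura at once.

Let $\cP$ be the set of pairs $P=(g_1,g_2)$ of convex $1$-Lipschitz functions on $\R^d$ which vanish at $0$. It is a compact metrizable space under locally uniform convergence. Put $f_P=g_1-g_2$. For $x\in\R^d$ and $t>0$ let $P_{x,t}\in\cP$ be the pair of functions
$$y\mapsto \frac{g_i(x+ty)-g_i(x)}t,\qquad i=1,2 .$$
It depends continuously on $(P,x,t)$.

Fix $\ep>0$. Let $\cX_R$ be the closure of the set of those $P\in\cP$ for which $|v|\ge\ep$ whenever $v\in\partial f_P(y)$ and $|y|<R$. The compact set $\cX=\bigcap_{R>0}\cX_R$ is invariant under all the mappings $P\mapsto P_{x,t}$. The bound on subgradients may be lost in the closure, but the following property survives.

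\begin{lemma}\label{single}
For $P\in\cX$ and $R,\delta>0$ there is a continuous $\Psi:\oB(0,R)\to\oB(0,\delta)$ such that $f_P(y+\Psi(y))<f_P(y)$ for all $y\in\oB(0,R)$.
\end{lemma}
\begin{proof}
Put $B=\oB(0,R+\delta)$. Choose $P'\in\cP$ such that, on $B$, all subgradients of $f_{P'}$ have norm at least $\ep$ and $|f_P-f_{P'}|<\ep\delta/4$. We argue as in \cite[Lemma~3.1]{PRZ}. By separation and upper semicontinuity, each point of $B$ has a neighbourhood on which $v\cdot u\le-\ep/2$ for all subgradients $v$ of $f_{P'}$ and one unit vector $u$. A partition of unity gives a smooth compactly supported vector field $X$ with $|X|\le1$ and $v\cdot X(y)\le-\ep/2$ for $y\in B$, $v\in\partial f_{P'}(y)$. Let $y+\Psi(y)$ be the image of $y$ under its flow at time $\delta$. By the chain rule, $f_{P'}$ drops by at least $\ep\delta/2$ along the trajectory. Hence $f_P$ drops too.
\end{proof}

A \emph{descent mapping} on $\cA\subset\cP$ is a continuous $F:\cA\to\R^d$ such that $f_P(F(P))<0$ for all $P\in\cA$. If $\cA$ is compact, then Tietze's theorem gives a continuous extension of $F$ to $\cP$, an open set $\cN\supset\cA$ and $c\in(0,1)$ such that
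\begin{equation}\label{ext}
|F|\le1/c\ \text{ on }\cP,\qquad f_P(F(P))\le-c\ \text{ for }P\in\cN .
\end{equation}

\begin{proposition}\label{select}
There is a descent mapping on $\cX$.
\end{proposition}
\begin{proof}
\emph{Step 1: a minimal counterexample.} For $K=(K_1,K_2)\in\cK^2$ let $\cX(K)$ consist of those $(g_1,g_2)\in\cX$ for which all subgradients of $g_i$ lie in $K_i$. Equivalently,
\begin{equation}\label{XK}
g_i(y)-g_i(y')\le h_{K_i}(y-y'),\qquad y,y'\in\R^d,\quad i=1,2 .
\end{equation}
This set is compact and invariant under $P\mapsto P_{x,t}$. Call $K$ \emph{good} if there is a descent mapping on $\cX(K)$. It suffices to show that every $K$ is good.

If $K^n\to K$ and $P^n\in\cX(K^n)$, then all accumulation points of $(P^n)$ lie in $\cX(K)$. By \eqref{ext}, the good pairs therefore form an open set. Suppose that some pair is not good. Among such pairs choose $K$ which minimizes $\int_{S^{d-1}}(h_{K_1}+h_{K_2})$. Then every $K'\ne K$ with $K_1'\subset K_1$ and $K'_2\subset K_2$ is good. We shall construct a descent mapping on $\cX(K)$, which is a contradiction.

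\emph{Step 2: vertices.} Let $V$ be the linear span of $(K_1-K_1)\cup(K_2-K_2)$. By \eqref{XK} there is $\ell\in V^\perp$ such that $f_P(y+w)=f_P(y)+\ell\cdot w$ for all $P\in\cX(K)$, $y\in\R^d$ and $w\in V^\perp$. If $\ell\neq0$, the constant $-\ell$ is a descent mapping. So assume that $\ell=0$, that is, $f_P=f_P\circ\pi_V$ for all $P\in\cX(K)$.

Call $x\in V$ a \emph{vertex} of $P\in\cX(K)$ if $\partial g_i(x)=K_i$ for $i=1,2$. By \eqref{XK}, this holds if and only if
$$P_{x,1}=P^*:=(h_{K_1},h_{K_2}).$$
Hence the pairs $(P,x)$ with $x$ a vertex of $P$ form a closed subset of $Y:=\cX(K)\times V$. We call the other points of $Y$ \emph{ordinary}. Each $P$ has at most one vertex. Indeed, two vertices $x,x'$ satisfy $h_{K_i}(x-x')+h_{K_i}(x'-x)=0$ for both $i$, so $x-x'\in V\cap V^\perp$.

\emph{Step 3: moves.} A \emph{move of rate $a>0$} is a continuous mapping $Y\to V$, $(P,x)\mapsto T_P(x)$, such that
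$$f_P(T_P(x))\le f_P(x)-a\,|T_P(x)-x|\qquad\text{on }Y .$$
It is \emph{active} at $(P,x)$ if $T_P(x)\ne x$, which is an open condition. We claim that for each ordinary point $(P,x)$ there is a move which is active at $(P,x)$, is inactive outside a prescribed neighbourhood of $(P,x)$, and shifts all points by less than a prescribed amount.

The pair $K'=(\partial g_1(x),\partial g_2(x))$ is good by Step~1. Let $F'$, $\cN$, $c$ be as in \eqref{ext} for $\cX(K')$. Suppose that $(P^n,x_n)\to(P,x)$ in $Y$ and $t_n\to0+$. Subdifferentials of convex functions are jointly upper semicontinuous in the function and the point \cite[Theorem~24.5]{Ro}. So all accumulation points of $P^n_{x_n,t_n}$ lie in $\cX(K')$. Consequently $P'_{x',t}\in\cN$ whenever $(P',x')$ is close to $(P,x)$ and $t>0$ is small.

Take a small continuous function $\lambda\geq0$ on $Y$ which is positive at $(P,x)$ and vanishes outside a small neighbourhood of this point. Put
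$$T_{P'}(x')=x'+\lambda\,\pi_VF'(P'_{x',\lambda}),\qquad\lambda=\lambda(P',x'),$$
with $T_{P'}(x')=x'$ where $\lambda=0$. This mapping is continuous, it shifts $x'$ by at most $\lambda/c$, and it lowers $f_{P'}$ by at least $c\lambda$. It is thus a move of rate $c^2$ with the required properties.

\emph{Step 4: a barrier.} Let $S_j=\{x\in V:2j-1\le|x|\le2j\}$ for $j=1,2$. The sets of those $P$ which have no vertex in $S_j$ are open, and together they cover $\cX(K)$. Shrink them to compact sets $\cA_1,\cA_2$ which still cover $\cX(K)$. The compact set
$$\Gamma=(\cA_1\times S_1)\cup(\cA_2\times S_2)$$
consists of ordinary points. Choose moves $T^1,\dots,T^p$ such that at each point of $\Gamma$ one of them is active. Let $a\in(0,1]$ be a common rate for them, and put $\delta=a/3$.

\emph{Step 5: pairs with a vertex.} Let $\cZ$ be the set of $P\in\cX(K)$ which have a vertex $z(P)\in\oB(0,4)$. By Step~2, $\cZ$ is compact and $z$ is continuous on it. If $\cZ\ne\varnothing$, then $P^*\in\cX(K)$. Take $\Psi$ from Lemma~\ref{single} for $P^*$, $R=4$ and $\delta$, and put $F_0(P)=\pi_V\Psi(-z(P))$. Since
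$$f_P(y)=f_{P^*}(y-z(P))-f_{P^*}(-z(P)),$$
$F_0$ is a descent mapping on $\cZ$. Extend it to a continuous $F_0:\cX(K)\to V\cap\oB(0,\delta)$; if $\cZ=\varnothing$, put $F_0=0$. The set $\cA=\{P\in\cX(K):f_P(F_0(P))\ge0\}$ is compact and misses $\cZ$. So the compact set $\Gamma'=\cA\times(V\cap\oB(0,4))$ consists of ordinary points.

\emph{Step 6: conclusion.} By Step~3 and compactness we can add moves $T^{p+1},\dots,T^q$ with two properties. First, at each point of $\Gamma'$ one of $T^1,\dots,T^q$ is active. Second, if $i>p$ and $T^i$ is active at $(P,x)$, then $\{P\}\times[x,T^i_P(x)]$ misses $\Gamma$. The composition $U_P=T^q_P\circ\dots\circ T^1_P$ never increases $f_P$, and it strictly decreases $f_P$ at each point of $\Gamma'$. On $\Gamma'$ the decrease is therefore at least some $c_0>0$. Choose $n$ with $nc_0>2\delta$ and define the continuous mapping
$$F(P)=(U_P)^n(F_0(P)).$$

If $P\notin\cA$, then $f_P(F(P))\le f_P(F_0(P))<0$. Let $P\in\cA$, and note that $f_P(F_0(P))\le2\delta$. If all the iterates of $F_0(P)$ stay in $\oB(0,4)$, then $f_P(F(P))\le2\delta-nc_0<0$. Otherwise choose $j$ with $P\in\cA_j$ and consider the $1$-Lipschitz function
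$$\chi(x)=\min\{\max\{|x|,2j-1\},2j\}.$$
During the iteration it passes from $2j-1$ to $2j$. The moves $T^i$ with $i>p$ do not change it, because it is constant on segments which miss $S_j$. So the shifts made by $T^1,\dots,T^p$ have total length at least $1$. Hence $f_P(F(P))\le2\delta-a<0$. Thus $F$ is a descent mapping on $\cX(K)$.
\end{proof}

\begin{lemma}\label{descent}
Let $f$ be a normalized aura satisfying \eqref{reg}. There are $\theta\in(0,1)$ and a DC mapping $D:\R^d\times\R\to\R^d$ such that for all $x\in\R^d$ and $t\in[0,1]$:
\begin{enumerate}
\item[(i)] $D(x,0)=x$ and $|D(x,t)-x|\le f(x)/2$;
\item[(ii)] if $f(x)<\ep/2$, then $f(D(x,t))\le f(x)$ and $f(D(x,1))\le\theta f(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend a descent mapping $F$ on $\cX$ as in \eqref{ext}. The compact sets $\cX_R$ decrease to $\cX$, so $\cX_R\subset\cN$ for large $R$. The evaluations $P\mapsto g_i(y)$ separate the points of $\cP$, and each $f_P$ is $2$-Lipschitz. By the Stone--Weierstrass theorem we may therefore assume, after decreasing $c$, that $F(P)$ is a polynomial in finitely many values $g_i(y_k)$. Fix $R\ge1/c$ with $\cX_R\subset\cN$.

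Let $f=g_1-g_2$ and $P=(g_1-g_1(0),g_2-g_2(0))$. Put
$$\beta=\frac{\max\{t,0\}f(x)}{2R},\qquad D(x,t)=x+\beta F(P_{x,\beta}),$$
with $D(x,t)=x$ where $\beta=0$. Lemma~\ref{persp}, applied to the mapping $\varphi$ with components $g_i(x+\beta y_k)-g_i(x)$, shows that $D$ is DC. Property (i) is clear. Let $0<f(x)<\ep/2$ and $0<t\le1$. Then $0<f<\ep$ on $B(x,R\beta)$, so $P_{x,\beta}\in\cX_R$ by \eqref{reg}. Hence $f(D(x,t))\le f(x)-c\beta$, and (ii) holds with $\theta=1-c/(2R)$.
\end{proof}

\section{Singular sets of convex functions and conical scales}\label{S:jump}
In this section $f$ is a normalized aura for $M$. We use only \eqref{control} and $f\ge0$. For $z\in\R^d$ and $\rho\ge0$ put
$$K(z,\rho)=\conv\bigcup_{x\in\oB(z,\rho)}\partial\sigma(x)\in\cK .$$
The subgradient inequality and the $1$-Lipschitz property of $\sigma$ give
\begin{align}
\sigma(x)-\sigma(y)&\le h_{K(z,\rho)}(x-y)&&\text{for }x\in\oB(z,\rho),\ y\in\R^d,\label{up}\\
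\sigma(z+u)-\sigma(z)&\ge h_{K(z,\rho)}(u)-2\rho&&\text{for }u\in\R^d.\label{down}
\end{align}
So if $K(z,\rho)$ and $K(z,\rho')$ are close, then $\sigma$ is almost a cone with apex $z$ on the scales between $\rho'$ and $\rho$. The next proposition says that one mapping from a fixed finite list then sends $\oB(z,\rho)$ into a thin conical neighbourhood of $M$, up to an error of order $\rho'$.

\begin{proposition}\label{jump}
Let $0<\delta<1$ and $\Lambda=16/\delta$. There are $\eta,A>0$ and DC mappings $J_1,\dots,J_N:\R^d\to\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] $|J_j(x)-x'|\le\Lambda f(x')$ for all $j$, all $x\in\R^d$ and all $x'\in[x,J_j(x)]$.
\item[(ii)] If $z\in M$, $0\le\rho'\le\rho\le1$ and $d_H(K(z,\rho),K(z,\rho'))\le\eta$, then for some $j$
\begin{equation}\label{thin}
f(J_j(x))\le\delta\,|J_j(x)-z|+A\rho'\qquad\text{for all }x\in\oB(z,\rho).
\end{equation}
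\end{enumerate}
\end{proposition}
\begin{proof}
Fix $K_0\in\cK$. We construct $\eta_0,A>0$ and one DC mapping $J$ which satisfies (i), and which satisfies \eqref{thin} whenever both $K(z,\rho)$ and $K(z,\rho')$ are within $\eta_0$ of $K_0$. This is enough. Indeed, finitely many of the open balls with centres $K_0$ and radii $\eta_0/2$ cover $\cK$, and we take the least of these radii for $\eta$ and the largest of the constants $A$.

\emph{Step 1: definition of $J$.} Let $V$ be the linear span of $K_0-K_0$. Let $e_1,\dots,e_n$ be an orthonormal basis of $V$, and let $I=\{u\in V:|u\cdot e_i|\le1\text{ for all }i\}$. (The case $V=\{0\}$ is allowed; it leads to $J(x)=x$.) Choose a finite nonempty set $Q$ in the interior of $\pi_VK_0$ relative to $V$ such that
$$h_{K_0}(v)\le h_Q(v)+\tfrac\delta{16}|v|\qquad\text{for }v\in V.$$
Choose $p\in Q$, and $a\in(0,1]$ with $Q+(V\cap\oB(0,2a))\subset\pi_VK_0$. Put $\eta_0=\delta a/(48d)$.

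For $q\in V$ the function
$$S(x,q)=\min_{u\in I}\bigl(\sigma(x+u)-q\cdot u\bigr)$$
is convex in $x$. Hence the following are DC functions or mappings of $x$:
\begin{gather*}
b=x+\sum_{i=1}^n\frac{S(x,p)-S(x,p+ae_i)}a\,e_i,\qquad v=x-b,\\
s=\max_{q\in Q}\bigl(\sigma(b)+q\cdot v-S(x,q)\bigr),\qquad \xi=\sigma(x)-\sigma(b)-h_Q(v),\\
m=f(x)-f(b)-\xi,\qquad \mu=\max\{m,\ \delta|v|/8,\ 2s\}.
\end{gather*}
Here $b$ approximates the point where $x+V$ meets the edge of the cone, and $s$ measures the failure of $\sigma$ to have a corner at $b$. The coefficients of the $e_i$ in $b-x$ lie in $[-1,1]$. So $b-x\in I$, and therefore $s\ge0$. Define
$$\tau=\max\Bigl\{\frac{2s}\mu,\ \frac{\delta|v|}{4\mu}-1\Bigr\}\in[0,1],\qquad J(x)=b+\tau v .$$
If $\mu=0$, then $v=0$, and we put $\tau=1$. Lemma~\ref{persp} with $\varphi=(v,s)$ and $\beta=\mu$ shows that $\tau v$ is DC. So $J$ is DC. If $\mu>0$, then either $\tau\mu=2s$ or $\mu<\delta|v|/4$. Thus in all cases
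\begin{equation}\label{taum}
\tau m\le\tau\mu\le2s+\tfrac\delta4\,\tau|v| .
\end{equation}

\emph{Step 2: proof of {\rm(i)}.} For $t\in[0,1]$ we have $b+tv-x\in I$. The definitions of $S$ and $s$ therefore give
$$\sigma(b+tv)\ge\sigma(b)+t\,h_Q(v)-s .$$
Combine this with the convexity of $\sigma-f$, and then of $\sigma+f$, on $[b,x]$. The result is
\begin{equation}\label{two}
f(b)+tm-s\ \le\ f(b+tv)\ \le\ f(b)+t(m+2\xi)+s,\qquad t\in[0,1].
\end{equation}
If $\tau=1$, then $J(x)=x$ and (i) is trivial. If $\tau<1$, then $\mu>2s$ and $\mu>\delta|v|/8$, so $\mu=m$. For $t\in[\tau,1]$ we then have $s\le tm/2$, and \eqref{two} gives
$$f(b+tv)\ge\frac{tm}2\ge\frac{t|v|}\Lambda\ge\frac{|b+tv-J(x)|}\Lambda .$$
This is (i).

\emph{Step 3: proof of \eqref{thin}.} Let $z\in M$ and $0\le\rho'\le\rho\le1$, and let $K=K(z,\rho)$ and $K'=K(z,\rho')$ be within $\eta_0$ of $K_0$. Comparing support functions, we get
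\begin{gather}
Q+(V\cap\oB(0,a))\subset\pi_VK',\qquad h_K(u)\le h_Q(u)+\tfrac\delta8|u|\quad(u\in V),\label{inV}\\
|(q-q')\cdot w|\le2\eta_0|w|\qquad(q,q'\in K\cup K',\ w\in V^\perp).\label{inW}
\end{gather}
Let $x\in\oB(z,\rho)$. Put
$$w=\pi_{V^\perp}(x-z),\quad z_1=z+w,\quad\kappa=2\eta_0|w|+2\rho',\quad\Delta=d\kappa/a\ge\kappa .$$
Then $u_0=z_1-x$ belongs to $I$, and $z\pm w\in\oB(z,\rho)$.

Let $q=\pi_V\tilde q$ with $\tilde q\in K'$. By \eqref{up} and \eqref{inW}, $\sigma(z_1)\le\sigma(z)+\tilde q\cdot w+2\eta_0|w|$. By \eqref{down} for $\rho'$, it follows that $\sigma(z_1+u)\ge\sigma(z_1)+q\cdot u-\kappa$ for all $u\in V$. Therefore
\begin{equation}\label{Sest}
\sigma(z_1)-q\cdot u_0-\kappa\le S(x,q)\le\sigma(z_1)-q\cdot u_0\qquad(q\in\pi_VK').
\end{equation}
By \eqref{inV} we may use \eqref{Sest} for $q=p$ and $q=p+ae_i$. This shows that each coordinate of $b-z_1\in V$ is at most $\kappa/a$ in absolute value, so $|b-z_1|\le\Delta$. Using \eqref{Sest} for $q\in Q$, we obtain
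$$s\le\max_{q\in Q}\bigl(\sigma(b)-\sigma(z_1)-q\cdot(b-z_1)\bigr)+\kappa\le3\Delta .$$
Since $f\ge0$, $f(z)=0$ and $\sigma-f$ is convex, \eqref{up} and \eqref{inW} give
$$f(z_1)\le f(z+w)+f(z-w)\le\sigma(z+w)+\sigma(z-w)-2\sigma(z)\le2\eta_0|w|.$$
Hence $f(b)\le2\Delta$. Finally, $\xi\le\delta|v|/8$ by \eqref{up} and \eqref{inV}.

Put $y=J(x)$. Since $y-z_1\in V$ and $w\in V^\perp$, both $|w|$ and $|y-z_1|$ are at most $|y-z|$. In particular $\tau|v|=|y-b|\le|y-z|+\Delta$. Now \eqref{two} with $t=\tau$, together with \eqref{taum}, yields
$$f(y)\le f(b)+3s+\tfrac\delta2\,\tau|v|\le12\Delta+\tfrac\delta2|y-z| .$$
By the choice of $\eta_0$ we have $12\Delta\le\frac\delta2|w|+24d\rho'/a$. So \eqref{thin} holds with $A=24d/a$.
\end{proof}

\section{DC deformation retractions}

\begin{theorem}\label{defo}
Let $f$ be a proper DC aura for a nonempty compact set $M\subset\R^d$. There are $\alpha,C>0$ and a DC mapping $H:\R^d\times\R\to\R^d$ such that, with $r=H(\cdot,1)$, the following hold whenever $f(x)<\alpha$ and $0\le s\le t\le1$:
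\begin{enumerate}
\item[(i)] $H(x,0)=x$, $f(H(x,t))\le f(x)$ and $r(x)\in M$;
\item[(ii)] $|H(x,t)-H(x,s)|\le Cf(H(x,s))$; in particular, $H(x,t)=x$ if $x\in M$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] $r(\{f=c\})=\partial M$ for every $c\in(0,\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Remark~\ref{norm} we may assume that $f$ is normalized. Take $\ep$ from \eqref{reg}, take $D$ and $\theta$ from Lemma~\ref{descent}, and put
$$\Phi=D(\cdot,1),\quad C_0=2+\frac2{1-\theta},\quad\delta=\frac1{2C_0},\quad\alpha=\min\Bigl\{\frac\ep2,\frac1{C_0}\Bigr\}.$$
Apply Proposition~\ref{jump} with this $\delta$ to get $\Lambda,\eta,A$ and $J_1,\dots,J_N$. Define $J_k$ for all integers $k$ by periodicity. Then choose $n$ so large that
$$\vartheta:=(1+\Lambda)\theta^n\le\min\Bigl\{\frac12,\frac1{4AC_0}\Bigr\}.$$
For $x$ with $f(x)<\alpha$ define
$$x_0=x,\qquad x_k'=\Phi^n(x_k),\qquad x_{k+1}=J_k(x_k') .$$
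By induction, Lemma~\ref{descent} and Proposition~\ref{jump}(i) give
\begin{equation}\label{iter}
|x_k'-x_k|\le\frac{f(x_k)}{1-\theta},\quad|x_{k+1}-x_k'|\le f(x_k),\quad f\le\vartheta f(x_k)\text{ on }[x_k',x_{k+1}].
\end{equation}
So $(x_k)$ converges to some $z\in M$. Both $x_k$ and $x_k'$ lie in $\oB(z,\rho_k)$, where $\rho_k=C_0f(x_k)\le1$, and $\rho_{k+1}\le\vartheta\rho_k$.

We claim that the sequence reaches $M$ after a number of steps which does not depend on $x$. Since $\cK$ is compact, there is $\nu$ such that among any $\nu+1$ elements of $\cK$ two are within $\eta$ of each other. The sets $K(z,\rho_{i(N+1)})$, $i=0,\dots,\nu$, are nested, so two consecutive ones are within $\eta$ of each other. Thus
$$d_H\bigl(K(z,\rho_l),K(z,\rho_{l+N+1})\bigr)\le\eta\qquad\text{for some }l\le(\nu-1)(N+1).$$
All the mappings $J_1,\dots,J_N$ occur among $J_l,\dots,J_{l+N-1}$. By Proposition~\ref{jump}(ii) there is $k\in\{l,\dots,l+N-1\}$ with
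$$f(x_{k+1})\le\delta\rho_{k+1}+A\rho_{l+N+1}\le(\delta+A\vartheta)\rho_{k+1}\le\tfrac34f(x_{k+1}).$$
Hence $f(x_{k+1})=0$, and so $x_{\nu(N+1)}\in M$. This proves the claim.

The mapping $x\mapsto x_{\nu(N+1)}$ is a composition of finitely many mappings $\Phi$ and $J_k$. Let $G_1,\dots,G_L$ be the corresponding DC homotopies, in the order of application. Each of them is either $D(x,t)$ or $x+t(J_k(x)-x)$. Put
$$H_0(x,t)=x,\qquad H_i(x,t)=G_i\bigl(H_{i-1}(x,t),\,\min\{\max\{Lt-i+1,0\},1\}\bigr).$$
Then $H=H_L$ is DC and runs through these homotopies one after another. Property (i) follows from the claim, Lemma~\ref{descent}(ii) and \eqref{iter}.

Each $G_i$ satisfies (ii) with the constant $\Lambda$. For the segments this is Proposition~\ref{jump}(i). For $D$ it follows from $|D(x,t)-D(x,s)|\le f(x)\le2f(D(x,s))$. As $f$ is $1$-Lipschitz, it grows at most by the factor $1+\Lambda$ along any part of one of the $L$ paths. Summing the displacements gives (ii) with $C=(1+\Lambda)^L$.

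Let $0<c<\alpha$. If $f(x)=c$, the path $H(x,\cdot)$ first meets $M$ at a point of $\partial M$, and by (ii) it stays there. So $r(x)\in\partial M$. Conversely, consider the bounded open set $\Omega=\{f<c\}$ and a point $y\in\Omega\setminus M$. The Brouwer degree on $\Omega$ with respect to $y$ is $1$ for the identity and $0$ for $r$, because $r(\overline\Omega)\subset M$. Hence $y=H(x,t)$ for some $x\in\partial\Omega\subset\{f=c\}$ and $t\in[0,1]$. By (ii), $|r(x)-y|\le Cf(y)$. Every point of $\partial M$ is a limit of such points $y$, and $r(\{f=c\})$ is compact. This proves (iii).
\end{proof}

\begin{remark}
For small $\ep\le\min\{\alpha,2/C\}$, the restriction of $H$ to $\{f<\ep\}\times[0,1]$ is Lipschitz and has the properties (i)--(vii) of \cite[Lemma~3.1]{PRZ}. This answers \cite[Question~8.1]{PRZ}. (If the function there takes negative values, it is replaced by its positive part.)
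\end{remark}

Call a compact set $M\subset\R^d$ a \emph{DC neighbourhood retract} if some DC mapping $r:\R^d\to\R^d$ fixes $M$ pointwise and maps a neighbourhood of $M$ into $M$.

\begin{corollary}\label{retract}
Every compact locally WDC set $M$ is a DC neighbourhood retract.
\end{corollary}
\begin{proof}
We glue local retractions in the usual way. Cover $M$ by open balls $B_1,\dots,B_n$ such that $M$ agrees with a compact WDC set $M_i$ on a larger concentric open ball $B_i'$. Let $r_i$ be the mapping given by Theorem~\ref{defo} for $M_i$. Let $\lambda_i$ be smooth, equal to $1$ on $B_i$ and to $0$ outside $B_i'$. The DC mappings $R_i(x)=x+\lambda_i(x)(r_i(x)-x)$ fix $M$ pointwise. If $x$ is close enough to a point $z\in M\cap B_i$, then so is $y=R_{i-1}\circ\dots\circ R_1(x)$, and hence $R_i(y)=r_i(y)\in M_i\cap B_i'\subset M$. Thus $r=R_n\circ\dots\circ R_1$ has the required properties.
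\end{proof}

Recall that a rectifiable curve has \emph{finite turn} if its unit tangent vector has bounded variation.

\begin{corollary}\label{curves}
Let $M\subset\R^d$ be a closed locally WDC set.
\begin{enumerate}
\item[(i)] Two points in the same component of $M$ are joined in $M$ by a curve of finite turn. The same is true with $\partial M$ in place of $M$.
\item[(ii)] If $M$ is compact and connected, there is $L$ such that any $x,y\in M$ are joined in $M$ by a curve of length at most $L|x-y|$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $F$ be a DC mapping on $\R^d$, $z\in\R^d$ and $\eta>0$. We first note that for all $x$ close to $z$,
\begin{equation}\label{radial}
\Bigl|\frac{d^+}{dt}F(z+t(x-z))-\bigl(F(x)-F(z)\bigr)\Bigr|\le\eta|x-z|,\qquad0\le t<1 .
\end{equation}
Indeed, let $g$ be convex and $|u|=1$. On $[0,\rho)$ the right derivative of $t\mapsto g(z+tu)$ lies between $g'(z;u)$ and $(g(z+2\rho u)-g(z+\rho u))/\rho$. By Dini's theorem, the last quotient tends to $g'(z;u)$ uniformly in $u$ as $\rho\to0$. This gives \eqref{radial}.

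It suffices to join a given $z$ to all nearby points $y\neq z$, by curves which stay close to $z$. So we may assume that $M$ is a compact WDC set and use the notation of Theorem~\ref{defo}. If $y,z\in M$, put $x=y$. If $y,z\in\partial M$, use Theorem~\ref{defo}(iii) to choose $x$ with $f(x)=|y-z|$ and $r(x)=y$. In both cases $|x-z|\le(C+1)|y-z|$. Apply \eqref{radial} to $F=(r,f)$ with $\eta=1/(2C+2)$.

The curve $\gamma(t)=r(z+t(x-z))$, $t\in[0,1]$, joins $z$ to $y$ in $M$. Since $\gamma$ is DC, its right derivative has bounded variation. This derivative differs from $y-z$ by at most $|y-z|/2$, so $\gamma$ has finite turn. In the second case \eqref{radial} also gives $0<f(z+t(x-z))<\alpha$ for $0<t\le1$. So $\gamma$ lies in $\partial M$.

(ii) Let $r$ be as in Corollary~\ref{retract}. There is $\rho>0$ such that $r$ is Lipschitz on the $\rho$-neighbourhood of $M$ and maps it into $M$. If $|x-y|<\rho$, use the curve $r([x,y])$. Any two points of $M$ are linked by a bounded number of such steps, which settles the case $|x-y|\ge\rho$.
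\end{proof}

\section{Results on the stratification of WDC sets}

\subsection{Cutting a DC mapping into almost affine pieces}
Finitely many DC hypersurfaces cover the points where a convex function has a subdifferential of large diameter \cite[Corollary~4.5]{RZ17}. We need hypersurfaces which also separate points with different subgradients.

\begin{lemma}\label{cut}
Let $k\ge1$, let $F:\R^k\to\R^n$ be DC, and let $I=[-R,R]^k$ and $\eta>0$. There are a finite union $E$ of DC hypersurfaces of $\R^k$ and finitely many open sets $D_j\subset I$ of diameter at most $\eta$ such that
\begin{enumerate}
\item[(i)] $I\subset E\cup\bigcup_jD_j$, and $\partial D_j\subset E$ for each $j$;
\item[(ii)] $F=A_j+G_j$ on $\overline{D_j}$, where $A_j$ is linear and $G_j:\R^k\to\R^n$ is DC and $\eta$-Lipschitz.
\end{enumerate}
\end{lemma}
\begin{proof}
On $I$, write the components of $F$ as differences of $L$-Lipschitz convex functions on $\R^k$. Put $\xi=\eta/(4\sqrt{kn})$. Let $g$ be one of these $2n$ functions, let $1\le i\le k$, and let $c\in\xi\mathbb Z\cap[-L,L]$. Write $x=(x',t)$, where $t$ is the $i$-th coordinate, and put
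$$S(x',q)=\min_{|t|\le R}\bigl(g(x',t)-qt\bigr),\qquad\beta(x')=\frac{S(x',c)-S(x',c+\xi)}\xi .$$
The function $S(\cdot,q)$ is convex and Lipschitz, so $\{t=\beta(x')\}$ is a DC hypersurface. Let the minimum be attained at $t_1$ for $q=c$ and at $t_2$ for $q=c+\xi$. Using each of these points as a competitor in the other minimum, we get $t_1\le\beta(x')\le t_2$. For $x=(x',t)\in I$ and $p\in\partial g(x)$, the subgradient inequality at $(x',t_1)$ or $(x',t_2)$ now shows that
\begin{equation}\label{side}
t>\beta(x')\ \Rightarrow\ p_i\ge c,\qquad t<\beta(x')\ \Rightarrow\ p_i\le c+\xi .
\end{equation}

Let $E$ be the union of all these hypersurfaces and of finitely many hyperplanes, which include those spanned by the facets of $I$ and cut $I$ into cubes of diameter at most $\eta$. Group the points of $I\setminus E$ according to the side of each hypersurface on which they lie. The classes $D_j$ are open, have diameter at most $\eta$, and satisfy (i).

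Let $p,p'$ be subgradients of $g$ at two points of $D_j$. If $p_i'-p_i>2\xi$, then $p_i<c<c+\xi<p_i'$ for one of our numbers $c$, which contradicts \eqref{side}. Hence $|p-p'|\le2\xi\sqrt k$. The convex function
$$\tilde g(y)=\sup\{g(x)+p\cdot(y-x):x\in D_j,\ p\in\partial g(x)\}$$
equals $g$ on $\overline{D_j}$ and differs from a linear function by a $2\xi\sqrt k$-Lipschitz function. Replacing each $g$ by $\tilde g$ gives (ii).
\end{proof}

\subsection{Pushing surfaces into the set}
Fix a DC neighbourhood retract $M\subset\R^d$, a mapping $r$ as in the definition, and $\omega>0$. A \emph{$k$-chart} is a bilipschitz DC embedding $\R^k\to\R^d$. A set is \emph{$k$-small} if it is covered by the ranges of finitely many $k$-charts; so $0$-small means finite. A \emph{$k$-cell} is a nonempty subset of $M$ which is relatively open in a $k$-dimensional DC surface of slope at most $\omega$.

The next lemma is related to \cite[Lemma~6.17]{PRZ}, which says that a DC surface is almost tangent to $M$ at their common points outside a set of smaller dimension. The retraction lets us replace the surface there by one which lies in $M$.

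\begin{lemma}\label{push}
Let $1\le k\le d$ and let $Z$ be $k$-small. There are finitely many $k$-cells $C_j$ and a $(k-1)$-small set $Z'$ such that
$$M\cap Z\subset Z'\cup\bigcup_jC_j,\qquad\overline{C_j}\setminus C_j\subset Z'\ \text{ for each }j .$$
\end{lemma}
\begin{proof}
We may assume that $Z$ is the range of one $k$-chart $\gamma$. Let $\lambda>0$ satisfy $|\gamma(t)-\gamma(t')|\ge\lambda|t-t'|$. The set $\gamma^{-1}(M)$ is compact, so it lies in a cube $I=[-R,R]^k$. Choose $\eta\in(0,\lambda/6)$ so small that $\eta/(\lambda-6\eta)\le\omega$ and that $r(\gamma(t))\in M$ whenever $\dist(t,\gamma^{-1}(M))\le\eta$. Apply Lemma~\ref{cut} to the DC mapping
$$F=(\gamma,\ r\circ\gamma,\ \phi),\qquad\phi=|r\circ\gamma-\gamma| .$$

Consider one of the sets $D=D_j$ which contains a point $t_0$ with $\gamma(t_0)\in M$. On $\overline D$ we have
$$\gamma=A+G,\qquad r\circ\gamma=A'+G',\qquad\phi=\ell+G'',$$
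where $A,A',\ell$ are linear and $G,G',G''$ are $\eta$-Lipschitz DC mappings on $\R^k$. The function $\phi\ge0$ vanishes at the interior point $t_0$ of $D$, so $\|\ell\|\le\eta$. Thus $\phi(t_0+u)\le2\eta|u|$ for small $u$, and therefore $\|A'-A\|\le4\eta$. Also $|Au|\ge(\lambda-\eta)|u|$. We conclude that
$$|A'u|\ge(\lambda-5\eta)|u|,\qquad u\in\R^k .$$

It follows that $\gamma_j=A'+G'$ is a $k$-chart and that $W=A'(\R^k)$ has dimension $k$. By the contraction principle, $\pi_W\circ\gamma_j=A'+\pi_W\circ G'$ is a bijection of $\R^k$ onto $W$. Its inverse is $(\lambda-6\eta)^{-1}$-Lipschitz, and hence DC. So the range of $\gamma_j$ is the graph of the $\omega$-Lipschitz DC mapping
$$\pi_{W^\perp}\circ G'\circ(\pi_W\circ\gamma_j)^{-1}:W\to W^\perp .$$
The set $C_j=\gamma_j(D)=r(\gamma(D))$ is open in this graph, and it lies in $M$ by the choice of $\eta$. So it is a $k$-cell. It contains $M\cap\gamma(D)$, because $r$ fixes $M$. Moreover, $\overline{C_j}\setminus C_j=\gamma_j(\partial D)\subset\gamma_j(E)$.

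Put $Z'=\gamma(E)\cup\bigcup_j\gamma_j(E)$, where $j$ runs over the indices just considered. The composition of a $k$-chart with the graph parametrization of a DC hypersurface of $\R^k$ is a $(k-1)$-chart. Hence $Z'$ is $(k-1)$-small.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $M\subset\R^d$ be a nonempty compact locally WDC set or, more generally, a nonempty DC neighbourhood retract. Let $\omega>0$, and let $P_1,\dots,P_s$ $(s\ge0)$ be DC surfaces of any dimensions. Then $M$ is the disjoint union of finitely many DC manifolds $T_1,\dots,T_m$, of dimensions $k_1,\dots,k_m$, such that
\begin{enumerate}
\item[(i)] each $T_i$ is relatively open in a DC surface of slope at most $\omega$;
\item[(ii)] $k_1\le\dots\le k_m=\dim M$;
\item[(iii)] $T_1\cup\dots\cup T_i$ is compact for each $i$;
\item[(iv)] each $M\cap P_j$ is contained in the union of those $T_i$ for which $k_i\le\dim P_j$.
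\end{enumerate}
In particular, every compact set with positive reach has such a partition.
\end{theorem}
\begin{proof}
By Corollary~\ref{retract}, $M$ is a DC neighbourhood retract. We define $k$-small sets $Z_k$ and finite families of $k$-cells for $k=d,d-1,\dots,0$. Put $Z_d=\R^d$. If $Z_k$ is defined and $k\ge1$, apply Lemma~\ref{push} to it. Take the $k$-cells given by the lemma, and let $Z_{k-1}$ be the union of $Z'$ and of those $P_j$ which have dimension $k-1$. For $0$-cells take the finitely many points of $M\cap Z_0$.

By induction on $k$, the set $M\cap Z_k$ is covered by the chosen cells of dimension at most $k$. In particular the cells cover $M$. If $C$ is a chosen $k$-cell with $k\ge1$, then $\overline C\setminus C\subset M\cap Z_{k-1}$, so $\overline C\setminus C$ is covered by cells of smaller dimension.

List all the cells as $C_1,C_2,\dots$ in order of nondecreasing dimension. By the previous paragraph, each union $C_1\cup\dots\cup C_i$ is compact. As in \cite[Remark~8.6]{PRZ}, we make the sets disjoint by putting
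$$T_i=C_i\setminus(C_1\cup\dots\cup C_{i-1}),$$
and we discard the empty ones. Each $T_i$ is relatively open in $C_i$, so it is a cell of the same dimension. This gives (i), (iii), (iv) and the inequalities in (ii). Each $T_i$ is a countable union of compact sets, so $k_m=\dim M$ by the sum theorem of dimension theory.
\end{proof}

Combining (iv) with the structure theorem of \cite{PRZ}, we can replace the covering surfaces in that theorem by disjoint manifolds inside $M$, for all open subsets at once.

\begin{corollary}\label{compat}
If $M$ is a nonempty compact WDC set, the partition in Theorem~\ref{main} can be chosen with the following additional property. For every nonempty relatively open $A\subset M$, with $k=\dim A$, the set $A\cap\bigcup_{k_i=k}T_i$ is a $k$-dimensional DC manifold which is open in $M$, and the rest of $A$ lies in $\bigcup_{k_i<k}T_i$.
\end{corollary}
\begin{proof}
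Let $A_k$ be the union of all relatively open subsets of $M$ of dimension at most $k$. Then $\dim A_k\le k$. If $\dim A_k=k\ge1$, then by \cite[Theorem~6.20]{PRZ} finitely many DC surfaces of dimension $k-1$ cover the points near which $A_k$ is not a $k$-dimensional DC manifold. Add these surfaces, for all $k$, to $P_1,\dots,P_s$.

Let $A$ be as in the statement. It lies in $A_k$ and meets no $T_i$ with $k_i>k$. So the set in question equals $A\setminus\bigcup_{k_i<k}T_i$. It is open in $M$ by (ii) and (iii), and it is nonempty because $\dim A=k$. It is finite if $k=0$, and it is a DC manifold by (iv) if $k\ge1$.
\end{proof}

\begin{remark}\label{sharp}
(a) The pieces cannot be taken $C^1$. The boundary of a planar convex body with a dense set of corners is a WDC set which contains no $C^1$ arc.

(b) One cannot require that each $\overline{T_i}\setminus T_i$ lie in pieces of smaller dimension. We use a set of the kind studied in \cite{RZ17}. Let $Y\subset[0,1]$ be the Cantor set, put $\varphi(x)=\dist(x,Y\cup(\R\setminus(0,1)))^2$, and let
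$$M=\{(x,y):-1\le x\le2,\ 0\le y\le\varphi(x)\}.$$
The function $\max\{y-\varphi(x),-y,0\}+\dist(x,[-1,2])$ is a DC aura for $M$. Suppose that $M$ has a finite partition into DC manifolds with the stated property. The $0$-dimensional pieces are then finite, and the $2$-dimensional pieces miss $\partial M$. So some $z\in Y\times\{0\}$ lies in a $1$-dimensional piece $T$. It is not in the closure of any other piece of dimension at most $1$, so $\partial M\subset T$ near $z$. This is impossible, because every neighbourhood of $z$ contains a simple closed curve lying in $\partial M$.
\end{remark}

\section{Open questions}

\begin{question}
Let $M\subset\R^d$, $d\ge3$, be a compact WDC set. Is $\partial M$ a finite disjoint union of DC manifolds? By Theorem~\ref{defo}, it is the image of a level set of the aura under a DC mapping. However, the cells of Lemma~\ref{push} may enter the interior of $M$.
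\end{question}

\begin{question}
Which DC neighbourhood retracts are WDC? A positive answer for all compact locally WDC sets would settle the compact case of the question whether locally WDC sets are WDC \cite[Problem~10.2]{PR}. The planar case of that question is solved in \cite{PZ}.
\end{question}

\begin{question}
The proof of Proposition~\ref{select} gives no estimate for the constant $c$ in \eqref{ext}. Can one bound the Lipschitz constant of the retraction explicitly, in terms of $d$ and the number $\ep$ in \eqref{reg} for a normalized aura?
\end{question}

\end{document}
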